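\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\T{\mathcal T}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\sgn{\mathrm{sgn}}
\newcommand{\D}[1]{\Delta^3_{#1}(\Z)}

\begin{document}

\begin{abstract}
Garoufalidis, Goerner and Zickert showed that the solutions of the
$\PGL(n,\C)$ gluing equations of a triangulated $3$-manifold correspond
bijectively to generic decorations and to natural cocycles, compatibly with the
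analogous correspondences for Ptolemy coordinates. We give a short,
self-contained proof of the whole statement, the Ptolemy half included. When
integral points are written as monomials, the internal gluing equations become
the Koszul relation between two coprime quadrics. Hence the shapes of a simplex
lift to Ptolemy coordinates, from which the flags are recovered one matrix entry
at a time. No snakes or products of elementary matrices are used.
\end{abstract}

\title[Shape coordinates: a short proof]{A short proof that shape coordinates
parametrize decorated $\PGL(n,\C)$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Shapes and Ptolemy coordinates}

Let $M$ be a compact, connected, oriented $3$-manifold with a topological ideal
triangulation $\T$, and let $n\geq2$. Two systems of polynomial equations
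attached to $\T$ describe representations of $\pi_1(M)$. The \emph{Ptolemy
relations} of Garoufalidis--Thurston--Zickert~\cite{GTZ} give representations in
$\SL(n,\C)$. The \emph{gluing equations} of
Garoufalidis--Goerner--Zickert~\cite{GGZ}, which for $n=2$ are Thurston's edge
equations, give representations in $\PGL(n,\C)$. Both are modeled on the
coordinates of Fock and Goncharov~\cite{FG} for surfaces. Their solutions are
called \emph{Ptolemy assignments} and \emph{shape assignments}, and they form
varieties $P_n(\T)$ and $V_n(\T)$.

\subsection{Main results}

We reprove the main theorem of~\cite{GGZ}. The letters $N$, $B$ and $H$ denote
the groups of upper unitriangular, upper triangular and diagonal matrices. The
other terms are defined in Sections~\ref{sec:eq}, \ref{sec:dec}
and~\ref{sec:coc}.

\begin{theorem}[{\cite[Theorem~1.3]{GGZ}}]\label{thm:main}
The following diagram commutes, and its horizontal arrows are bijections.
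\[
\xymatrix{
P_n(\T)\ar[d]^\mu &
{\left\{\txt{\textnormal{Generic} $\SL(n,\C)/N$\\\textnormal{decorations}}\right\}}
\ar[l]_-{\mathcal C}\ar[r]^-{\mathcal L_{\alpha\beta}}\ar[d]^\pi &
{\left\{\txt{\textnormal{Natural} $(\SL(n,\C),N)$\\\textnormal{cocycles}}\right\}}
\ar[d]^\tau\\
V_n(\T) &
{\left\{\txt{\textnormal{Generic} $\PGL(n,\C)/B$\\\textnormal{decorations}}\right\}}
\ar[l]_-{\mathcal Z}\ar[r]^-{\mathcal L_{\alpha\beta\gamma}} &
{\left\{\txt{\textnormal{Natural} $(\PGL(n,\C),B,H)$\\\textnormal{cocycles}}\right\}}
}
\]
Every arrow, and the inverse of every horizontal arrow, is explicit and commutes
with reordering the vertices of the simplices.
\end{theorem}

Call a representation \emph{boundary-unipotent}, respectively
\emph{boundary-Borel}, if it sends each peripheral subgroup into a conjugate of
$N$, respectively $B$.

\begin{corollary}[{cf.~\cite[Theorem~1.2]{GGZ}}]\label{cor:main}
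Each $c\in P_n(\T)$ determines a conjugacy class $\mathcal R(c)$ of
boundary-unipotent $\SL(n,\C)$-representations, and each $z\in V_n(\T)$
determines a conjugacy class $\mathcal R(z)$ of boundary-Borel
$\PGL(n,\C)$-representations. The class $\mathcal R(\mu(c))$ is the
projectivization of $\mathcal R(c)$. If $\T$ is a barycentric subdivision, all
classes of both kinds occur.
\end{corollary}

\subsection{Earlier proofs and the present one}

The proof in~\cite{GGZ} takes the top row from~\cite{GTZ}, together with a
factorization of the natural cocycle into elementary matrices. It rewrites this
factorization in terms of shapes, by way of diamond, ratio and $X$-coordinates,
and inverts $\mathcal Z$ using uniqueness of the factorization and two
inductions. Dimofte--Gabella--Goncharov~\cite[Theorem~3.1]{DGG} reconstruct a
framed flat connection from the shapes, building on the coordinates and snakes
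of~\cite[Section~9]{FG}; see also Guilloux~\cite{Gu}. The case $n=3$ is treated
by Bergeron--Falbel--Guilloux~\cite{BFG}.

We deduce the bottom row from the top row before cocycles enter. Write an
integral point $t$ of a simplex as the monomial
$x_0^{t_0}x_1^{t_1}x_2^{t_2}x_3^{t_3}$. Then $\mu$ is dual to multiplication by
\[
P=(x_0-x_1)(x_3-x_2)\qquad\text{and}\qquad Q=(x_0-x_3)(x_2-x_1),
\]
and the internal gluing equations are dual to the relation $QP-PQ=0$. Coprime
polynomials have no other relations, so on a simplex every solution lifts to a
Ptolemy assignment (Proposition~\ref{prop:lift}). This replaces the matrix
factorizations. It also makes the reconstructed flags automatically generic,
because their determinants are the lifted coordinates. We have not found this
argument in the literature.

The remaining ideas are known, although we prove everything that we use. The
determinants, the description of shapes as cross-ratios, and the classification
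of triples of flags in Proposition~\ref{prop:recover}(a) go back to~\cite{FG}.
Recovering a matrix from its initial minors is standard in total positivity; see
Fomin--Zelevinsky~\cite{FZ}. The normal forms, and the plan of determining a
simplex from two of its faces, come from~\cite{GTZ,GGZ}. The face and edge
equations are interpreted as in~\cite{GGZ,BFG,DGG}. Monomial multiples of $P$,
$Q$ and of the cubic $W$ below are the elementary quad and hexagon relations of
Garoufalidis--Zickert~\cite{GZ}.

\subsection{Overview of the paper}

Sections~\ref{sec:eq} and~\ref{sec:dec} contain the definitions and two lemmas
of linear algebra. Sections~\ref{sec:ptolemy} and~\ref{sec:shapes} invert
$\mathcal C$ and $\mathcal Z$ on one simplex, and Section~\ref{sec:glue} glues
the simplices. Section~\ref{sec:coc} treats cocycles and completes the proofs.
Section~\ref{sec:example} works out $\mathcal Z^{-1}$ for $n=3$.

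\begin{remark}
References to~\cite{GGZ} follow the arXiv version of July 2012. Two points in
that version need care. First, we take decorations to be equivariant assignments
of cosets, as in its introduction and its Remark~8.4. Its Definition~8.2
mentions only faces, and has to be read with the edge condition of
Lemma~\ref{lem:develop} added. Second, its Theorem~1.2 omits the words
``boundary-Borel''. They are needed for surjectivity, since a peripheral
subgroup fixes the flag at the corresponding vertex.
\end{remark}

\section{Ptolemy relations and gluing equations}\label{sec:eq}

The triangulation $\T$ is a finite set of ordered $3$-simplices with face
pairings, whose quotient is $M$ with every boundary component collapsed to a
point. Put $\epsilon_\Delta=1$ if the ordering of the simplex $\Delta$ induces
the orientation of $M$, and $\epsilon_\Delta=-1$ otherwise.

Let $\D m$ be the set of $t=(t_0,\dots,t_3)\in\Z_{\geq0}^4$ with sum $m$. Let
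$e_0,\dots,e_3$ be the standard basis of $\Z^4$, and put $e_{ij}=e_i+e_j$ for
$i\ne j$. We regard $\D n$ as a set of points in each simplex. An
\emph{integral point} $p$ of $\T$ is a class of pairs $(t,\Delta)$ under the
face pairings.

\begin{definition}
A \emph{Ptolemy assignment} on a simplex is a function $c\colon\D n\to\C^*$,
equal to $1$ at the four vertices, such that
\begin{equation}\label{eq:ptolemy}
c_{s+e_{03}}c_{s+e_{12}}+c_{s+e_{01}}c_{s+e_{23}}=c_{s+e_{02}}c_{s+e_{13}},
\qquad s\in\D{n-2}.
\end{equation}
A \emph{shape assignment} on a simplex is a function
$z\colon\D{n-2}\to\C\setminus\{0,1\}$. We put
\[
z_s^{01}=z_s^{23}=z_s,\qquad z_s^{12}=z_s^{03}=z_s'=\frac1{1-z_s},\qquad
z_s^{02}=z_s^{13}=z_s''=-\frac1{z_sz_s'},
\]
the superscripts being unordered pairs, and
$\Pi_t(z)=\prod_{s+e_{ij}=t}z_s^{ij}$ for $t\in\D n$.
\end{definition}

The shape assignment $z=\mu(c)$ is defined by
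\begin{equation}\label{eq:mu}
z_s=\frac{c_{s+e_{03}}c_{s+e_{12}}}{c_{s+e_{02}}c_{s+e_{13}}},\qquad
z_s'=\frac{c_{s+e_{02}}c_{s+e_{13}}}{c_{s+e_{01}}c_{s+e_{23}}}.
\end{equation}
Indeed, \eqref{eq:ptolemy} says exactly that these two ratios satisfy
$z_s+1/z_s'=1$. The values of $c$ at the vertices occur in
neither~\eqref{eq:ptolemy} nor~\eqref{eq:mu}.

A permutation $\sigma\in S_4$ acts by $\sigma e_i=e_{\sigma(i)}$. When a simplex
is reordered so that the new vertex $i$ is the old vertex $\sigma(i)$,
assignments are replaced by their \emph{pullbacks}
\begin{equation}\label{eq:pullback}
(\sigma^*c)_t=c_{\sigma t}\prod_{i<j,\ \sigma(i)>\sigma(j)}(-1)^{t_it_j},
\qquad
(\sigma^*z)_s^{ij}=\big(z_{\sigma s}^{\sigma(i)\sigma(j)}\big)^{\sgn(\sigma)}.
\end{equation}

\begin{definition}
The variety $P_n(\T)$ consists of the families $(c_\Delta)$ of Ptolemy
assignments with the following property: if a face of $\Delta$ is glued to a
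face of $\Delta'$ by $i\mapsto\sigma(i)$, then $c_\Delta=\sigma^*c_{\Delta'}$ on
that face. The variety $V_n(\T)$ consists of the families $(z_\Delta)$ of shape
assignments such that
\begin{equation}\label{eq:gluing}
\prod_{(t,\Delta)\in p}\Pi_t(z_\Delta)^{\epsilon_\Delta}=1
\end{equation}
for every non-vertex integral point $p$. This is an \emph{edge}, \emph{face} or
\emph{internal} equation according as $p$ is interior to an edge, a face or a
simplex.
\end{definition}

\section{Decorations}\label{sec:dec}

For a tuple $g=(g_0,\dots,g_r)$ of $n\times n$ matrices, and
$t\in\Z_{\geq0}^{r+1}$ with sum $n$, put
\[
c_t(g)=\det\big(\{g_0\}_{t_0},\dots,\{g_r\}_{t_r}\big),
\]
where $\{g_i\}_k$ stands for the first $k$ columns of $g_i$. These numbers
depend only on the cosets $g_iN$ and are invariant under $\SL(n,\C)$. The tuple
is \emph{generic} if none of them is zero. Genericity depends only on the flags
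$g_iB$.

\begin{definition}
Let $(G,K)$ be $(\SL(n,\C),N)$ or $(\PGL(n,\C),B)$. A \emph{$G/K$-decoration} of
a simplex is a $G$-orbit in $(G/K)^4$. Let $\widetilde\T$ be the lift of $\T$ to
the universal cover of $M$, with its boundary components collapsed. A
\emph{decoration of $\T$} is a representation $\rho\colon\pi_1(M)\to G$ together
with a $\rho$-equivariant map from the vertices of $\widetilde\T$ to $G/K$,
taken up to the action of $G$. It is \emph{generic} if it is generic on each
simplex.
\end{definition}

The map $\pi$ replaces each $gN$ by $gB$. On a simplex we put
$\mathcal C(g)=c(g)$ and $\mathcal Z(g)=\mu(c(g))$. Reordering acts by
$\sigma^*g=(g_{\sigma(0)},\dots,g_{\sigma(3)})$.

\subsection{Cross-ratios}

\begin{lemma}\label{lem:cross}
For any quadruple $g$ of matrices, $c(g)$ satisfies~\eqref{eq:ptolemy} and
$c(\sigma^*g)=\sigma^*c(g)$. If $g$ is generic, then $\mathcal Z(g)$ depends
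only on the $\PGL(n,\C)$-orbit of the four flags, and
$\mathcal Z(\sigma^*g)=\sigma^*\mathcal Z(g)$.
\end{lemma}

\begin{proof}
Permuting blocks of columns gives $c(\sigma^*g)=\sigma^*c(g)$. Now fix $s$. Let
$U=(\{g_0\}_{s_0},\dots,\{g_3\}_{s_3})$, let $v_i$ be column $s_i+1$ of $g_i$
multiplied by $(-1)^{\sum_{k>i}s_k}$, and put $[ij]=\det(U,v_i,v_j)$. Then
$c_{s+e_{ij}}=[ij]$ for $i<j$. If the columns of $U$ are dependent, all brackets
vanish. Otherwise \eqref{eq:ptolemy} is the Pl\"ucker relation for four vectors
in the plane $\C^n/\langle U\rangle$.

For generic $g$, formula~\eqref{eq:mu} gives $z_s^{ij}=[il][jk]/([ik][jl])$
whenever $(i,j,k,l)$ is an even permutation. This is a cross-ratio of the four
lines spanned by the $v_i$ in that plane, and exchanging $k$ and $l$ inverts it.
The plane and the lines depend only on the flags, so both remaining claims
follow.
\end{proof}

\subsection{Normal forms}

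Let $m_{a,k}(y)$ be the minor of a matrix $y$ in rows $a+1,\dots,a+k$ and
columns $1,\dots,k$, with $m_{a,0}=1$. Let $q$ be counter-diagonal with entry
$\lambda_j$ in column $j$. Moving the columns of $y$ in front of those of $q$
gives
\begin{equation}\label{eq:minor}
c_{(a,b,k)}(I,q,y)=(-1)^{bk+\binom b2}\lambda_1\cdots\lambda_b\,m_{a,k}(y),
\qquad a+b+k=n.
\end{equation}
Write $q_1$ for the matrix with all $\lambda_j=1$, and $N^-$ for the lower
unitriangular group.

\begin{lemma}\label{lem:normal}
(a) A generic tuple of at least two cosets in $\GL(n,\C)/N$ is uniquely of the
form $f\cdot(N,qN,y_2N,\dots,y_rN)$ with $f\in\GL(n,\C)$, $q$ counter-diagonal
and the $y_i$ lower triangular. Moreover $\det f=\det g_0$.

(b) A generic tuple of at least three flags is uniquely of the form
$f\cdot(B,q_1B,u_2B,\dots,u_rB)$ with $f\in\PGL(n,\C)$, $u_i\in N^-$, and all
entries in the first column of $u_2$ equal to $1$.
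\end{lemma}

\begin{proof}
(a) By Gaussian elimination, a matrix with non-zero leading principal minors
factors uniquely in $N^-HN$. The condition $fN=g_0N$ means that $f=g_0q_1uq_1$
with $u\in N^-$. The condition $fqN=g_1N$ then means that
$q_1g_0^{-1}g_1\in u(q_1q)N$. The leading principal minors of $q_1g_0^{-1}g_1$
are $\pm c_{(n-b,b)}(g_0,g_1)/\det g_0\neq0$, so $u$ and $q$ exist and are
unique. For $i\geq2$, the leading principal minors of $f^{-1}g_i$ are non-zero
by~\eqref{eq:minor}, so $y_i$ exists and is unique.

(b) Start from (a). Let $\eta$ be the diagonal matrix whose diagonal is the
first column of $y_2$; it is invertible by~\eqref{eq:minor}. Replace $f$ by
$f\eta$, and rescale the columns of $\eta^{-1}y_i$ to obtain $u_i$. For
uniqueness, note that $N^-$ injects into the set of flags and that the
stabilizer of $(B,q_1B)$ is $H$. An element $h\in H$ replaces $u_2$ by
$hu_2h^{-1}$, whose first column consists of $1$'s only if $h$ is scalar.
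\end{proof}

We call $f$ the \emph{frame}. It is determined by the first two cosets in (a)
and by the first three flags in (b), and it is equivariant by uniqueness. In
particular, generic pairs of $N$-cosets and generic triples of flags have
trivial stabilizers.

\section{From Ptolemy assignments to decorations}\label{sec:ptolemy}

\begin{proposition}\label{prop:ptolemy}
(a) The $\SL(n,\C)$-orbit of a generic triple or quadruple $g$ in $\SL(n,\C)/N$
is explicitly determined by $c(g)$.

(b) Every Ptolemy assignment on a simplex equals $c(g)$ for such a quadruple.
\end{proposition}

\begin{proof}
Given any non-zero numbers $c_{(a,b,k)}$, $a+b+k=n$, with $c_{(n,0,0)}=1$, we
claim that they are the coordinates of exactly one triple $(I,q,y)$ with $q$
counter-diagonal and $y$ lower triangular. By~\eqref{eq:minor}, the requirement
is that
\begin{equation}\label{eq:inverse}
\lambda_b=(-1)^{b-1}\frac{c_{(n-b,b,0)}}{c_{(n-b+1,b-1,0)}},\qquad
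m_{a,k}(y)=(-1)^{bk}\frac{c_{(a,b,k)}}{c_{(n-b,b,0)}}.
\end{equation}
Read the entries of $y$ column by column, from top to bottom. For $k\geq1$,
\[
m_{a,k}(y)=m_{a,k-1}(y)\,y_{a+k,k}+(\text{a polynomial in earlier entries}).
\]
Each entry on or below the diagonal is $y_{a+k,k}$ for exactly one $(a,k)$, and
its coefficient has already been given a non-zero value. So we can solve for the
entries in turn, in exactly one way. This proves the claim. Applied to the faces
$012$ and $013$ of the normal form in Lemma~\ref{lem:normal}(a), it gives (a).

Let $c$ be a Ptolemy assignment. The claim gives $g=(I,q,y_2,y_3)$ with
$c_t(g)=c_t$ whenever $t_2t_3=0$. Every other $t$ is of the form $s+e_{23}$.
Both $c$ and $c(g)$ satisfy~\eqref{eq:ptolemy}, in which the five points other
than $t$ have smaller $t_2+t_3$, and $c_{s+e_{01}}\neq0$. By induction on
$t_2+t_3$ we get $c(g)=c$. Hence $g$ is generic and $\det g_i=c_{ne_i}=1$.
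\end{proof}

\begin{remark}\label{rm:closed}
Although we shall not need it, the recursion has the closed solution
\[
y_{ij}=m_{i-1,1}\sum_{i-1>a_1>\dots>a_{j-1}\geq0}\ \prod_{k=1}^{j-1}d_{a_k,k},
\qquad d_{a,k}=\frac{m_{a+1,k-1}\,m_{a,k+1}}{m_{a,k}\,m_{a+1,k}}.
\]
To see this, fix $j$. For $k\leq j$, let $r_k(a)m_{a,k}$ be the minor obtained
from $m_{a,k}$ by using column $j$ in place of column $k$. For $k<j$ we have
$r_k(0)=0$, and the Desnanot--Jacobi identity reads
$r_k(a+1)-r_k(a)=d_{a,k}r_{k+1}(a)$. Since $r_j=1$ and
$y_{ij}=m_{i-1,1}r_1(i-1)$, summation gives the formula. Up to sign, the
$d_{a,k}$ are the diamond coordinates of~\cite{GTZ}.
\end{remark}

\section{From shapes to Ptolemy coordinates}\label{sec:shapes}

\subsection{Integral points as monomials}

Let $R_m$ be the additive group of homogeneous polynomials of degree $m$ in
$\Z[x_0,x_1,x_2,x_3]$, with $R_m=0$ for $m<0$. It has the basis $x^t$,
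$t\in\D m$. A function $c\colon\D m\to\C^*$ is therefore the same thing as a
homomorphism $c\colon R_m\to\C^*$, via $c(x^t)=c_t$. The three pairs of opposite
edges, which carry $z$, $z'$ and $z''$, give the polynomials
\[
E=x_0x_1+x_2x_3,\qquad E'=x_0x_3+x_1x_2,\qquad E''=x_0x_2+x_1x_3.
\]
Put
\[
P=E'-E''=(x_0-x_1)(x_3-x_2),\qquad Q=E''-E=(x_0-x_3)(x_2-x_1).
\]
Then~\eqref{eq:mu} becomes
\begin{equation}\label{eq:PQ}
z(\phi)=c(P\phi),\qquad z'(\phi)=c(Q\phi),\qquad\phi\in R_{n-2}.
\end{equation}

\begin{proposition}\label{prop:lift}
A shape assignment on a simplex lies in the image of $\mu$ if and only if it
satisfies the internal equations.
\end{proposition}

\begin{proof}
The interior points are $t=\alpha+(1,1,1,1)$ with $\alpha\in\D{n-4}$. Since
$z_s''=-1/(z_sz_s')$ and $E''$ has two terms,
\[
\Pi_t(z)=z(Ex^\alpha)\,z'(E'x^\alpha)\,z''(E''x^\alpha)
=\frac{z'(Px^\alpha)}{z(Qx^\alpha)}.
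\]
The internal equations thus say that
\begin{equation}\label{eq:koszul}
z(Q\theta)=z'(P\theta)\qquad\text{for all }\theta\in R_{n-4}.
\end{equation}
If $z=\mu(c)$, both sides equal $c(PQ\theta)$.

Conversely, assume~\eqref{eq:koszul}. Define $c$ on the subgroup
$PR_{n-2}+QR_{n-2}$ of $R_n$ by
\[
c(P\phi+Q\psi)=z(\phi)z'(\psi).
\]
If $P\phi+Q\psi=0$, then $\phi=Q\theta$ and $\psi=-P\theta$ for some
$\theta\in R_{n-4}$, because $P$ and $Q$ have no common factor in the unique
factorization domain $\Z[x_0,\dots,x_3]$. So $c$ is well defined
by~\eqref{eq:koszul}. As $\C^*$ is divisible, $c$ extends to a homomorphism on
$R_n$. It satisfies~\eqref{eq:PQ} by construction, and hence~\eqref{eq:ptolemy},
since $z_s+1/z_s'=1$. Finally, reset the four vertex values to $1$.
\end{proof}

\subsection{Recovering the flags}

Suppose $z=\mu(c)$. The points interior to the face $012$ are
$t=\alpha+(1,1,1,0)$ with $\alpha\in\D{n-3}$ and $\alpha_3=0$. At such a point,
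\begin{equation}\label{eq:W}
\Pi_t(z)=z(x_2x^\alpha)\,z'(x_0x^\alpha)\,z''(x_1x^\alpha)=-c(Wx^\alpha),
\end{equation}
where
\[
W=(x_2-x_1)P+(x_0-x_1)Q=(x_0-x_1)(x_1-x_2)(x_2-x_0).
\]

\begin{proposition}\label{prop:recover}
Let $z$ be the shape assignment of a generic quadruple of flags.

(a) The orbit of the first three flags, and the numbers $\Pi_t(z)$ for $t$
interior to the face $012$, determine each other.

(b) The orbit of the quadruple is explicitly determined by $z$.
\end{proposition}

\begin{proof}
Take the normal form of Lemma~\ref{lem:normal}(b), and let
$c=c(I,q_1,u_2,u_3)$. Order monomials lexicographically with $x_3>x_2>x_0>x_1$.
The leading terms of $P$, $Q$ and $W$ are $x_0x_3$, $-x_2x_3$ and $-x_0x_2^2$.

If $x^t$ is divisible by none of these, then $t$ is $(a,b,0,0)$, $(a,b,1,0)$,
$(0,b,k,0)$ or $(0,b,0,k)$. In each case the minor in~\eqref{eq:minor} is $1$ by
the normalization, so
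\[
c_t=(-1)^{t_1(t_2+t_3)+\binom{t_1}2}.
\]
Any other $x^t$ is the leading monomial of some $Wx^\alpha$ with $\alpha_3=0$ if
$t_3=0$, and of some $Px^s$ or $Qx^s$ if $t_3>0$. Then~\eqref{eq:W}
or~\eqref{eq:PQ} expresses $c_t$ as a Laurent monomial in earlier values of $c$
and one of $-\Pi_{\alpha+(1,1,1,0)}(z)$, $z_s$, $z_s'$.

Thus the numbers in (a) determine $c$ on the face $012$, and $z$ determines all
of $c$. From these values, \eqref{eq:inverse} and the recursion following it
give $u_2$, respectively $u_2$ and $u_3$. Conversely, the orbit of the first
three flags determines $u_2$, and hence the numbers in (a) by~\eqref{eq:W}.
\end{proof}

\begin{corollary}\label{cor:simplex}
On a simplex, $\mathcal Z$ is a bijection from the generic
$\PGL(n,\C)/B$-decorations to the shape assignments satisfying the internal
equations.
\end{corollary}

\begin{proof}
It is injective by Proposition~\ref{prop:recover}(b). On a simplex $\pi$ is
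onto, and so is $\mathcal C$ by Proposition~\ref{prop:ptolemy}. Since
$\mathcal Z\pi=\mu\,\mathcal C$, the maps $\mathcal Z$ and $\mu$ have the same
image. Now apply Proposition~\ref{prop:lift}.
\end{proof}

\section{Gluing the simplices}\label{sec:glue}

Suppose each simplex of $\T$ carries a generic $G/K$-decoration. We say that the
\emph{faces match} if paired faces carry triples in the same $G$-orbit.

Assume that they do, and list the $\nu$ simplices around an edge in cyclic
order, with repetitions. Reorder each occurrence so that the edge is $01$ and
the face $013$ is glued to the face $012$ of the next one, preserving order. We
can choose representatives one after another so that the $j$th simplex carries
\begin{equation}\label{eq:around}
(D_0,D_1,C_{j-1},C_j),\qquad j=1,\dots,\nu.
\end{equation}
The last face pairing gives a unique $h\in G$ with
$h(D_0,D_1,C_0)=(D_0,D_1,C_\nu)$. We call $h$ the \emph{holonomy} of the edge.

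\begin{lemma}\label{lem:develop}
Restriction to simplices identifies the generic decorations of $\T$ with the
families of generic decorations of simplices whose faces match and whose edge
holonomies are trivial.
\end{lemma}

\begin{proof}
Both conditions are necessary, since the cycle of simplices around an edge lifts
to a closed cycle in $\widetilde\T$. Assume that they hold, and choose a
representative on one simplex of $\widetilde\T$. Generic triples have trivial
stabilizers, so the choice continues uniquely along each path in the dual
$1$-skeleton. It is unchanged by going around a dual $2$-cell. The dual
$2$-complex is simply connected, being a spine of the universal cover with the
interior vertices removed, so the continuation is independent of the path.
Vertex links are connected, so each vertex receives a single coset.

The resulting assignment $D$ is unique up to a unique element of $G$. For a deck
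transformation $\gamma$ we therefore have $D\circ\gamma=\rho(\gamma)D$ with a
unique $\rho(\gamma)$, and uniqueness makes $\rho$ a homomorphism.
\end{proof}

\begin{proposition}\label{prop:left}
The maps $\mathcal C$ and $\mathcal Z$ of Theorem~\ref{thm:main} are well
defined bijections.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:ptolemy}, $\mathcal C$ is a bijection on each simplex.
By part (a) of that proposition and Lemma~\ref{lem:cross}, the faces match
exactly when $c_\Delta=\sigma^*c_{\Delta'}$ on paired faces. Each holonomy fixes
a generic pair of $N$-cosets and is therefore trivial. By
Lemma~\ref{lem:develop}, this settles $\mathcal C$.

For $\mathcal Z$, Corollary~\ref{cor:simplex} accounts for the internal
equations. It remains to identify the face and edge equations with the two
conditions of Lemma~\ref{lem:develop}. By~\eqref{eq:pullback}, each factor
of~\eqref{eq:gluing} is unchanged by reordering, so we may compute each factor
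in any ordering.

\emph{Faces.} Order the two sides of a face so that it is $012$ on both and the
pairing preserves order. The two signs $\epsilon$ are opposite, so the face
equations say that the numbers $\Pi_t$ agree on the two sides. By
Proposition~\ref{prop:recover}(a), this means that the faces match.

\emph{Edges.} Assume that the faces match, and use~\eqref{eq:around} with
$(D_0,D_1)=(B,q_1B)$. All the signs $\epsilon$ are equal, and $h$ is diagonal,
say with entries $h_1,\dots,h_n$. Let $v^j$ span the line of the flag $C_j$. For
$t=(i,n-i,0,0)$ with $0<i<n$, formulas~\eqref{eq:mu} and~\eqref{eq:minor} show
that on the $j$th simplex
\[
\Pi_t=z_{t-e_{01}}=\frac{v^j_{i+1}/v^j_i}{v^{j-1}_{i+1}/v^{j-1}_i}.
\]
The product over $j$ telescopes to $h_{i+1}/h_i$. So the edge equations hold
exactly when $h=1$ in $\PGL(n,\C)$.
\end{proof}

\section{Natural cocycles}\label{sec:coc}

\subsection{Cocycles and decorations}

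Below, $i,j,k,l$ denote distinct vertices of a simplex. The \emph{truncated
simplex} has vertices $ij$, long edges $ij\to ji$ and short edges $ij\to ik$.
The \emph{doubly truncated simplex} has vertices $ijk$, long edges $ijk\to jik$,
middle edges $ijk\to ikj$ and short edges $ijk\to ijl$. In both, each face of
the simplex leaves a hexagon. Gluing along these hexagons gives a cell
decomposition of $M$, less a ball around each interior vertex. In the doubly
truncated case one also inserts a prism along each edge of $\T$. A
\emph{cocycle} labels the oriented edges by group elements, with reversed edges
labeled by inverses, so that the product around every $2$-cell is $1$.

\begin{definition}
For a generic decoration of a simplex, let $f^{ij}$ be the frame of
$(g_iN,g_jN)$, respectively let $f^{ijk}$ be the frame of $(g_iB,g_jB,g_kB)$.
The \emph{natural cocycle} of the decoration labels the edge $v\to w$ by
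$(f^v)^{-1}f^w$. This defines $\mathcal L_{\alpha\beta}$, respectively
$\mathcal L_{\alpha\beta\gamma}$. A cocycle on $M$ is \emph{natural} if it is of
this form on every simplex.
\end{definition}

The labels depend only on the orbit, since frames are equivariant. By
construction,
\begin{equation}\label{eq:frames}
f^{ij}N=g_iN,\qquad f^{ijk}B=g_iB,\qquad f^{ijk}q_1B=g_jB.
\end{equation}
Hence short edges have labels in $N$ in the first case, while middle and short
edges have labels in $B$ and $H$ in the second. This is the meaning of
$(\SL(n,\C),N)$ and $(\PGL(n,\C),B,H)$ in Theorem~\ref{thm:main}.

To define $\tau$, pull a natural $(\SL(n,\C),N)$-cocycle back along
$ijk\mapsto ij$, labeling the collapsed edges by $1$. Let $\eta^{ijk}$ be the
diagonal matrix whose diagonal is the last column of the label of $ij\to ik$.
Then replace the label $A$ of each edge $v\to w$ by $(\eta^v)^{-1}A\eta^w$.

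\begin{proposition}\label{prop:right}
The maps $\mathcal L_{\alpha\beta}$ and $\mathcal L_{\alpha\beta\gamma}$ of
Theorem~\ref{thm:main} are well defined bijections, and
$\tau\mathcal L_{\alpha\beta}=\mathcal L_{\alpha\beta\gamma}\pi$.
\end{proposition}

\begin{proof}
In one simplex, the product of the labels along a path from a base vertex $o$ to
$v$ is $(f^o)^{-1}f^v$. By~\eqref{eq:frames}, these products return the four
cosets translated by $(f^o)^{-1}$. This is the inverse map.

In the same way, the labels of a hexagon and the orbit of the corresponding
triple determine each other. So the labels agree on glued hexagons exactly when
the faces match. For $N$-cosets nothing more is needed, the holonomies being
trivial. For flags, the only remaining $2$-cells are the ends of the prisms. In
the notation~\eqref{eq:around}, the product around an end telescopes to
$f^{-1}hf$, where $f$ is the frame of $(D_0,D_1,C_0)$ or of $(D_1,D_0,C_0)$. It
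is $1$ exactly when $h=1$. Lemma~\ref{lem:develop} now gives both bijections.

Finally, $g_kN=f^{ik}qN$ with $q$ counter-diagonal, so the last column of
$f^{ik}$ is a non-zero multiple of the first column of $g_k$. Hence $\eta^{ijk}$
is, up to a scalar, the matrix $\eta$ in the proof of
Lemma~\ref{lem:normal}(b) for the triple $(g_i,g_j,g_k)$. Thus
$f^{ijk}=f^{ij}\eta^{ijk}$ in $\PGL(n,\C)$, which is the last claim.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:left} and~\ref{prop:right} give the four bijections and
the right square. The left square commutes by the definition of $\mathcal Z$. In
particular, $\mu=\mathcal Z\pi\,\mathcal C^{-1}$ takes $P_n(\T)$ into $V_n(\T)$.

The inverse of $\mathcal C$ is given by~\eqref{eq:inverse} and the recursion
following it, or in closed form by Remark~\ref{rm:closed}. The other inverses
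are given in the proofs of Propositions~\ref{prop:recover}
and~\ref{prop:right}.

The maps $\mathcal C$ and $\mathcal Z$ commute with reordering by
Lemma~\ref{lem:cross}. The definitions of $\pi$, $\tau$,
$\mathcal L_{\alpha\beta}$ and $\mathcal L_{\alpha\beta\gamma}$ do not use the
ordering. Hence $\mu$ and all the inverses commute with reordering as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\mathcal R(c)$ and $\mathcal R(z)$ be the representations underlying
$\mathcal C^{-1}(c)$ and $\mathcal Z^{-1}(z)$. A peripheral subgroup fixes a
vertex of $\widetilde\T$, so its image fixes a coset and lies in a conjugate of
$K$. The compatibility with $\mu$ is the left square of the diagram.

Now let $\T$ be a barycentric subdivision, and let $\rho$ send each peripheral
subgroup into a conjugate of $K$. Then cosets can be assigned equivariantly to
the vertices present before subdividing. The new vertices form finitely many
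free orbits, so we may extend the assignment by choosing one matrix in
$\SL(n,\C)$ per orbit. Each simplex has one old vertex and three new vertices in
distinct orbits. Since the first $k$ columns of an invertible matrix extend to a
basis, no determinant $c_t$ of any simplex vanishes for all choices. Up to deck
transformations there are finitely many such determinants, and the choices form
an irreducible variety. Hence some choice is a generic decoration, and
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Example: a simplex for $n=3$}\label{sec:example}

For $n=3$ there are four shapes $z_i=z_{e_i}$ and no internal equations. Put
$X=-z_2z_0'z_1''$. The recursion of Proposition~\ref{prop:recover} gives
\[
c_{1020}=X^{-1},\qquad c_{1101}=-z_1,\qquad c_{2001}=z_0z_1,\qquad
c_{1002}=z_2z_3X^{-1}.
\]
By~\eqref{eq:inverse}, $\mathcal Z^{-1}(z)=(B,q_1B,u_2B,u_3B)$ with
\[
u_2=\begin{pmatrix}1&0&0\\1&1&0\\1&1+X^{-1}&1\end{pmatrix},\qquad
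u_3=\begin{pmatrix}1&0&0\\z_1&1&0\\z_0z_1&z_0+z_2z_3(z_1X)^{-1}&1\end{pmatrix}.
\]
If the four shapes equal a common value $w$, then $X=1$ and the rows of $u_3$
are $(1,0,0)$, $(w,1,0)$ and $(w^2,2w,1)$. The decoration then consists of the
osculating flags of the conic $\zeta\mapsto[1:\zeta:\zeta^2]$ at $0$, $\infty$,
$1$ and $w$.

\begin{thebibliography}{9}

\bibitem{BFG} N.~Bergeron, E.~Falbel and A.~Guilloux,
\emph{Tetrahedra of flags, volume and homology of $\SL(3)$},
Geom. Topol. \textbf{18} (2014), 1911--1971.

\bibitem{DGG} T.~Dimofte, M.~Gabella and A.~B.~Goncharov,
\emph{K-decompositions and 3d gauge theories},
J. High Energy Phys. (2016), no.~11, 151; arXiv:1301.0192.

\bibitem{FG} V.~V.~Fock and A.~B.~Goncharov,
\emph{Moduli spaces of local systems and higher Teichm\"uller theory},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky,
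\emph{Total positivity: tests and parametrizations},
Math. Intelligencer \textbf{22} (2000), 23--33; arXiv:math/9912128.

\bibitem{GGZ} S.~Garoufalidis, M.~Goerner and C.~K.~Zickert,
\emph{Gluing equations for $\PGL(n,\C)$-representations of $3$-manifolds},
Algebr. Geom. Topol. \textbf{15} (2015), 565--622; arXiv:1207.6711.

\bibitem{GTZ} S.~Garoufalidis, D.~P.~Thurston and C.~K.~Zickert,
\emph{The complex volume of $\SL(n,\C)$-representations of $3$-manifolds},
Duke Math. J. \textbf{164} (2015), 2099--2160; arXiv:1111.2828.

\bibitem{GZ} S.~Garoufalidis and C.~K.~Zickert,
\emph{The symplectic properties of the $\PGL(n,\C)$-gluing equations},
Quantum Topol. \textbf{7} (2016), 505--551; arXiv:1310.2497.

\bibitem{Gu} A.~Guilloux,
\emph{Representations of $3$-manifold groups in $\PGL(n,\C)$ and their
restriction to the boundary}, arXiv:1310.2907.

\end{thebibliography}

\end{document}
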